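\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Serre's conjecture and radical extensions]{Serre's conjecture for $GL(n)$ over number fields; representations induced from radical extensions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We prove the weak form of the generalized Serre conjecture for the mod $p$ Galois representations induced from a character of a tower of extensions obtained by extracting $p$-th roots. The base is an arbitrary number field, and $GL(n)$ may be replaced by any inner form into which the tower embeds. When the base contains the $p$-th roots of unity, and so always for $p=2$, this settles the conjecture for every semisimple representation whose image has an abelian normal subgroup of $p$-power index. We obtain irreducible cases that are not self-dual in every prime power dimension $n\ge3$, and the modularity of $\Sym^2A[3]$ for every elliptic curve $A$ over every number field. The proof uses Smith theory and makes no appeal to automorphic forms in characteristic zero.

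\section{Introduction}

Ash and Sinnott \cite{AS}, and Ash, Doud and Pollack \cite{ADP}, extended Serre's modularity conjecture to higher dimension. They predict that every odd mod $p$ representation of the Galois group of $\Q$ is attached to a Hecke eigenclass in the mod $p$ cohomology of a congruence subgroup of $GL_n(\mathbb{Z})$. The same is expected over any number field. The passage from eigenclasses to Galois representations was established by Scholze \cite{Sch} over totally real and CM fields. The passage from Galois representations to eigenclasses is known for $n=1$ by class field theory, and for $n=2$ over $\Q$ by Khare and Wintenberger \cite{KW}.

For $n\ge3$ little is known. Various reducible representations have been treated by Ash and Doud (see for example \cite{AD}). Ash \cite{Ash} treated representations induced from characters of $\Q(\mu_p)$. The other irreducible cases known to us are obtained by reducing a regular algebraic automorphic representation, constructed for instance by automorphic induction from a CM field \cite{AC}. This source is limited, because one expects most mod $p$ eigenclasses to be torsion classes.

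\textbf{The conjecture:} Let $F$ be a number field with absolute Galois group $G_F$, let $p$ be a prime, and put $k:=\overline{\F}_p$. Let $B$ be a central simple $F$-algebra of degree $n$. Let $S$ be a finite set of finite places of $F$ that contains the places above $p$ and those where $B$ is not split. In section 2 we recall the arithmetic manifolds $X(B,U)$ of $B^\times$ with level $U$ at $S$ and maximal level elsewhere, and their Hecke operators $T_{v,i}$. We write $q_v$ for the cardinality of the residue field at $v$.

\begin{defn}\label{def}
A continuous representation $\rho:G_F\to GL_n(k)$, unramified outside $S$, is \emph{modular for $(B,S)$} if for some $U$ there is a non-zero class in $H^*(X(B,U),k)$ on which each $T_{v,i}$ acts by a scalar $t_{v,i}$, with
\[
\det\big(1-\rho(\Frob_v)X\big)=\sum_{i=0}^n(-1)^iq_v^{i(i-1)/2}t_{v,i}X^i\qquad\text{for all }v\notin S .
\]
We call $\rho$ \emph{modular} if this holds with $B=M_n(F)$ and with $S$ the set of places that divide $p$ or ramify in $\rho$.
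\end{defn}

The weak form of the conjecture says that every odd semisimple $\rho$ is modular. Here odd means that the multiplicities of $1$ and $-1$ as eigenvalues of each complex conjugation differ by at most one. For $p=2$ there is no condition.

\textbf{The Main Theorem:} We call a finite extension $K/F$ \emph{$p$-radical} if there is a tower
\[
F=K_0\subset K_1\subset\dots\subset K_m=K,\qquad K_j=K_{j-1}(\alpha_j),\quad \alpha_j^p\in K_{j-1}.
\]
The steps need not be Galois, and adjoining $\mu_p$ is one of the allowed steps.

\begin{thm}\label{main}
Let $F$ be any number field, $K/F$ a $p$-radical extension of degree $n$, and $\chi:G_K\to k^\times$ any continuous character. Then $\rho:=\Ind_K^F\chi$ is modular.

More generally, let $B$ be a central simple $F$-algebra of degree $n$ that contains $K$. Then $\rho$ is modular for $(B,S)$ whenever $S$ contains the places above $p$ and those where $B$ or $\rho$ ramifies.
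\end{thm}

We record three consequences.

\begin{cor}\label{corA}
Assume that $\mu_p\subset F$, which always holds for $p=2$. Let $\rho:G_F\to GL_n(k)$ be continuous and semisimple. If the image of $\rho$ has an abelian normal subgroup of $p$-power index, then $\rho$ is modular.
\end{cor}

\begin{cor}\label{corB}
Let $F$ be any number field and $\tau:G_F\to GL_2(\F_3)$ a continuous representation with cyclotomic determinant. Then $\Sym^2\tau$ is modular. In particular $\Sym^2A[3]$ is modular for every elliptic curve $A/F$.
\end{cor}

\begin{cor}\label{corC}
Let $F$ be any number field and $n\geq 3$ a power of $p$. Up to twist there are infinitely many irreducible modular representations $G_F\to GL_n(k)$ that are not isomorphic to a twist of their dual.
\end{cor}

If $K$ contains no CM field, then every algebraic Hecke character of $K$ is a power of the norm times a character of finite order. No lift of $\chi$ then induces to a regular representation when $n>1$, so automorphic induction in characteristic zero does not give Theorem \ref{main}. This is already the situation for $F=\Q$, $p=n=3$ and $K$ a pure cubic field. We know of no earlier infinite family of irreducible three-dimensional representations of $G_\Q$, not self-dual up to twist, for which the conjecture has been proved.

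We stress what is not proved here. The conjecture remains open for general $\rho$. For our representations we obtain the predicted set of primes in the level, but not the exact level or the weights predicted in \cite{ADP}.

\textbf{Strategy of the proof:} An element $\alpha\in B^\times$ with $\alpha^p\in F^\times$ has order dividing $p$ modulo the centre. After a correction by a central element, it defines an automorphism $\sigma$ of $X(B,U)$ with $\sigma^p=1$. The arithmetic manifold of the centralizer of $\alpha$ is an open and closed part of the fixed locus. A Hecke operator is a sum over sublattices, and at a fixed point the sublattices that are not stable under $\alpha$ fall into orbits of size $p$. Smith theory allows us to discard these orbits. A congruence modulo $p$ then identifies the remaining sum with the Euler factor of an induced representation. We apply this to each step of the tower.

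The use of Smith theory to transfer Hecke eigenvalues is due to Ash \cite{Ash}, and in general form to Treumann and Venkatesh \cite{TV}. Clozel \cite{Cl} used a related argument for definite quaternion algebras. Theorem \ref{transfer} below is a transfer of the kind constructed in \cite{TV}, and the formula in Proposition \ref{brauer} is an instance of their Brauer homomorphism. Our contribution is to work out this transfer for a radical, with or without roots of unity in $F$, in a form that controls $S$ and can be iterated. We give complete proofs.

\textbf{Organization of the article:} Section 2 fixes the notation for arithmetic manifolds. In section 3 we define $\sigma$ and describe its fixed points. In section 4 we prove the congruence between Hecke polynomials and deduce the transfer. Section 5 contains the proofs of the Main Theorem and of its corollaries. The appendix gives the standard facts from Smith theory that we use.

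\section{Arithmetic manifolds and their Hecke operators.}

The material of this section is well known. All cohomology has coefficients in $k$.

\textbf{The manifolds:} Let $B$ and $S$ be as in the introduction, and put $B_S:=\prod_{v\in S}B_v$ and $B_\infty:=B\otimes_\Q\R$. Let $M$ be a maximal compact subgroup of $B_\infty^\times$, with identity component $M^0$. We set
\[
D(B):=B_\infty^\times/M\quad\text{if }p=2,\qquad D(B):=B_\infty^\times/M^0\quad\text{if $p$ is odd.}
\]
For odd $p$ we have $D(B)=(B_\infty^\times/M)\times\pi_0(B_\infty^\times)$ as a $B_\infty^\times$-space.

For a finite place $v\notin S$ we write $\cO_v$ for the ring of integers of $F_v$ and $\varpi_v$ for a uniformizer. We fix an isomorphism $B_v\cong\End_{F_v}(V_v)$ and a lattice $\Lambda_v^0\subset V_v$. We require that for almost all $v$ the ring $\End(\Lambda^0_v)$ be the completion of a fixed order of $B$. Let $\cL(B)$ be the set of families of lattices $\Lambda=(\Lambda_v\subset V_v)_{v\notin S}$ with $\Lambda_v=\Lambda_v^0$ for almost all $v$.

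A compact open subgroup $U\subset B_S^\times$ is called \emph{small} if its image in $\prod_{v\mid p}B_v^\times$ is torsion free. All levels in this article are small. We define
\[
\widetilde X(B,U):=D(B)\times B_S^\times/U\times\cL(B),\qquad X(B,U):=B^\times\backslash\widetilde X(B,U).
\]
This is the usual adelic double quotient. Up to isomorphism it does not depend on the choices made. The group $B^\times$ acts properly discontinuously on $\widetilde X(B,U)$. The stabilizers are finite, hence trivial because $U$ is small. So $X(B,U)$ is a manifold. It is a finite union of classifying spaces of torsion-free arithmetic groups, and therefore $H^*(X(B,U))$ is finite dimensional \cite{BS}.

\textbf{The Hecke operators:} Let $v\notin S$ and $0\le i\le n$. Consider the tuples $(x,gU,\Lambda,\Lambda')$ with $(x,gU,\Lambda)\in\widetilde X(B,U)$, where $\Lambda'$ agrees with $\Lambda$ away from $v$ and
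\[
\varpi_v\Lambda_v\subset\Lambda'_v\subset\Lambda_v,\qquad \dim_{\cO_v/\varpi_v}\Lambda_v/\Lambda'_v=i .
\]
Let $Z_{v,i}$ be the quotient of this set by $B^\times$. The maps $\pi_1,\pi_2:Z_{v,i}\to X(B,U)$ that retain $\Lambda$ and $\Lambda'$ respectively are finite coverings. We put $T_{v,i}:=\pi_{1*}\pi_2^*$. These operators commute on $H^*(X(B,U))$.

Let $\cH$ be the free associative $k$-algebra on the symbols $T_{v,i}$. A system of scalars $(t_{v,i})$ is the same as a one-dimensional $\cH$-module. We say that it \emph{occurs} in an $\cH$-module if it is a subquotient. Since the operators commute on the finite-dimensional space $H^*(X(B,U))$, a system occurs there if and only if it has an eigenclass.

\begin{lem}\label{shrink}
If a system occurs in $H^*(X(B,U))$ and $U'$ is an open normal subgroup of $U$, then it occurs in $H^*(X(B,U'))$.
\end{lem}
\begin{proof}
The group $\Delta:=U/U'$ acts freely on $X(B,U')$ and on its Hecke correspondences, and the quotients are those of level $U$. Hence $H^*(X(B,U))=H^*_\Delta(X(B,U'))$ as $\cH$-modules. Now apply Lemma \ref{smith}(1).
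\end{proof}

\textbf{The case $n=1$:} We normalize the reciprocity map so that uniformizers correspond to $\Frob_v$.

\begin{lem}\label{gl1}
Every continuous character $\chi:G_F\to k^\times$ that is unramified outside $S$ is modular for $(F,S)$.
\end{lem}
\begin{proof}
View $\chi$ as an id\`ele class character and choose a small $U$ in its kernel. If $p=2$, then $\chi$ is trivial on $(F\otimes\R)^\times$, since $k^\times$ has no element of order two. If $p$ is odd, then $\chi$ is trivial on the identity component, which contains $M^0$. In both cases $\chi$ is a locally constant function on $X(F,U)$. On this class in $H^0$ the operator $T_{v,1}$ acts by $\chi(\varpi_v)$.
\end{proof}

\section{The fixed points of a radical.}

In this section and the next we fix $\alpha\in B^\times$ such that
\begin{equation}\label{hyp}
a:=\alpha^p\in F^\times,\qquad p\mid\operatorname{ord}_v(a)\quad\text{for all finite }v\notin S.
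\end{equation}
The algebra $E:=F[\alpha]$ is a quotient of $F[x]/(x^p-a)$, so it is a product $\prod_jE_j$ of number fields. The centralizer of $\alpha$ in $B$ is a product $C=\prod_jC_j$, with $C_j$ central simple over $E_j$. We write $S_j$ for the set of places of $E_j$ above $S$. By a place of $E$ we mean a place of one of the $E_j$.

\textbf{The places outside $S$:} For $v\notin S$ put
\[
z_v:=\varpi_v^{\operatorname{ord}_v(a)/p},\qquad\beta_v:=\alpha/z_v .
\]
Then $u_v:=\beta_v^p$ is a unit. Since $v\nmid p$, the ring $\cO_v[x]/(x^p-u_v)$ is \'etale over $\cO_v$. Hence $E$ is unramified at $v$, and $\cO_v[\beta_v]$ is the maximal order $\prod_{w\mid v}\cO_w$ of $E\otimes_FF_v$.

We obtain decompositions
\[
V_v=\bigoplus_{w\mid v}V_w,\qquad C\otimes_FF_v=\prod_{w\mid v}\End_{E_w}(V_w).
\]
In particular $C_j$ is split outside $S_j$. A lattice $\Lambda_v$ satisfies $\beta_v\Lambda_v=\Lambda_v$ if and only if it is a sum of $\cO_w$-lattices $\Lambda_w\subset V_w$. This holds for almost all of the $\Lambda^0_v$, and we choose them so that it holds for all. Thus $\cL(C):=\prod_j\cL(C_j)$ is the set of $\Lambda\in\cL(B)$ that are fixed by every $\beta_v$.

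\textbf{The infinite places:} Choose $t=(t_v)\in(F\otimes\R)^\times$ as follows. If $p$ is odd, let $t_v\in F_v$ be a $p$-th root of $a$. If $p=2$, let $t_v$ be the positive square root of the usual absolute value of $a$ in $F_v$. Put $\beta_\infty:=\alpha/t$.

For odd $p$ we have $\beta_\infty^p=1$. For $p=2$ the element $\beta_\infty^2$ is central and of absolute value one at each place. So $\beta_\infty$ lies in a compact subgroup, and we choose $M$ to contain it. We put $D(C):=\prod_jD(C_j)$.

\begin{lem}\label{arch}
As a $C_\infty^\times$-space, the fixed set $D(B)^{\beta_\infty}$ is a non-empty finite disjoint union of copies of $D(C)$.
\end{lem}
\begin{proof}
Let $B_\infty^\times=\exp(\mathfrak p)M$ be the Cartan decomposition. By its uniqueness, the centralizer $C_\infty^\times$ of $\beta_\infty$ equals $\exp(\mathfrak p^{\beta_\infty})M^{\beta_\infty}$. The group $M^{\beta_\infty}$ is maximal compact in it, and
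\[
(B_\infty^\times/M)^{\beta_\infty}=C_\infty^\times/M^{\beta_\infty}.
\]
This proves the lemma for $p=2$.

Let $p$ be odd. The element $\beta_\infty$ has odd order, so it has trivial image in the $2$-group $\pi_0(B_\infty^\times)$. Hence
\[
D(B)^{\beta_\infty}=(C_\infty^\times/M^{\beta_\infty})\times\pi_0(B_\infty^\times).
\]
It remains to see that $\pi_0(C_\infty^\times)\to\pi_0(B_\infty^\times)$ is injective. Only the real places $v$ of $F$ matter. There $x^p-a$ has exactly one real root, so at most one factor of $C\otimes_FF_v$ has centre $\R$. The unit group is connected unless this factor is a real matrix algebra. The factor has the form $eB_ve$ for an idempotent $e$, so in that case $B_v$ is a real matrix algebra too. The sign of its determinant then detects the non-trivial component.
\end{proof}

\textbf{The places in $S$:} The following lemma provides the levels.

\begin{lem}\label{level}
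Suppose we are given small subgroups $U'_j\subset (C_j)_{S_j}^\times$. There is a small $U\subset B_S^\times$, normalized by $\alpha$, such that $U_C:=U\cap C_S^\times$ is a product $\prod_jU_j$ with $U_j$ open and normal in $U'_j$.
\end{lem}
\begin{proof}
Choose a maximal order $\mathfrak c$ of $C_S$ whose unit group contains $\prod_jU'_j$, and an order $\mathfrak b_0$ of $B_S$ containing $\mathfrak c$. Since $\alpha^p$ is central, the order
\[
\mathfrak b:=\bigcap_{r=0}^{p-1}\alpha^r\mathfrak b_0\alpha^{-r}
\]
is normalized by $\alpha$. It contains $\mathfrak c$, so $\mathfrak b\cap C_S=\mathfrak c$ by maximality. Take $U:=1+N\mathfrak b$, where $N$ is a positive integer of sufficiently large valuation at each place in $S$. Then $U_C=1+N\mathfrak c$ is normal in $\mathfrak c^\times$ and contained in $\prod_jU_j'$.
\end{proof}

\textbf{The automorphism $\sigma$:} Fix $U$ as in Lemma \ref{level} and write $X:=X(B,U)$. For $\xi=(x,gU,\Lambda)\in\widetilde X(B,U)$ we define
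\[
\sigma(\xi):=(xt,\;g\alpha U,\;z\Lambda),\qquad z\Lambda:=(z_v\Lambda_v)_{v\notin S}.
\]
This commutes with the action of $B^\times$. The central element $t^p/a$ acts trivially on $D(B)$, and each $z_v^p/a$ is a unit. Hence $\sigma^p(\xi)=a\cdot\xi$. So $\sigma$ defines a smooth action of $\Sigma:=\mathbb{Z}/p$ on $X$. We let $\Sigma$ act on $Z_{v,i}$ by multiplying both $\Lambda$ and $\Lambda'$ by $z$. The maps $\pi_1$ and $\pi_2$ are then equivariant.

Suppose that $\xi=(x,gU,\Lambda)$ represents a point of $X^\Sigma$. Since $B^\times$ acts freely, there is a unique $\gamma_\xi\in B^\times$ with
\[
\gamma_\xi\cdot\xi=\sigma(\xi).
\]
We have $\gamma_{\delta\xi}=\delta\gamma_\xi\delta^{-1}$ for $\delta\in B^\times$. The element $g^{-1}\gamma_\xi g$ lies in $\alpha U$, and its class under conjugation by $U$ depends only on the point of $X^\Sigma$. Let $Y\subset X^\Sigma$ be the set of points where this is the class of $\alpha$.

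\begin{prop}\label{fixed}
The set $Y$ is open and closed in $X^\Sigma$, and the natural map
\[
C^\times\backslash\big(D(B)^{\beta_\infty}\times C_S^\times/U_C\times\cL(C)\big)\longrightarrow Y
\]
is a homeomorphism. In particular $Y$ is a non-empty finite disjoint union of copies of $\prod_jX(C_j,U_j)$.
\end{prop}
\begin{proof}
The map $\widetilde X(B,U)\to X$ is a covering. So $\gamma_\xi$ is a locally constant function of $\xi$ on the inverse image of $X^\Sigma$. This proves the first assertion. A point $\xi$ of the product on the left satisfies $\gamma_\xi=\alpha$, so it maps to $Y$.

For surjectivity, take a point of $Y$ and choose $\xi$ and $g$ with $g^{-1}\gamma_\xi g=\alpha$. The $F$-vector space $\{b\in B: b\gamma_\xi=\alpha b\}$ contains an invertible element after extension of scalars to $F_v$, for $v\in S$. As $F$ is infinite, it contains an invertible element $b$. Replacing $\xi$ by $b\xi$ and $g$ by $bg$, we may assume that $\gamma_\xi=\alpha$. Then $g\in C_S^\times$. The equation $\alpha\xi=\sigma(\xi)$ now says that $\beta_\infty x=x$ and that $\beta_v\Lambda_v=\Lambda_v$ for all $v\notin S$.

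For injectivity, let $\xi$ and $\xi'=\delta\xi$ both lie in the product on the left, with $\delta\in B^\times$. Then $\alpha=\gamma_{\xi'}=\delta\alpha\delta^{-1}$, so $\delta\in C^\times$.

Finally, the local constancy of $\gamma_\xi$ shows that the map is a local homeomorphism. The last assertion follows from Lemma \ref{arch}.
\end{proof}

\section{Congruences between Hecke polynomials.}

We keep the notation of the previous section. For $v\notin S$ and $w\mid v$ we write $f_w$ for the residue degree, so that $q_w=q_v^{f_w}$. The fixed set $Z_{v,i}^\Sigma$ is a correspondence on $X^\Sigma$. We write $T_{v,i}^\Sigma$ for the operator that it defines on $H^*(X^\Sigma)$.

\begin{prop}\label{brauer}
Each copy of $\prod_jX(C_j,U_j)$ in $Y$ contributes a direct summand of $H^*(X^\Sigma)$ that is stable under all the $T^\Sigma_{v,i}$. On this summand
\[
T_{v,i}^\Sigma=\sum_{\substack{(i_w)_{w\mid v}\\ \sum_w f_wi_w=i}}\ \prod_{w\mid v}T_{w,i_w}.
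\]
\end{prop}
\begin{proof}
A tuple $(\xi,\Lambda')$ represents a fixed point of $Z_{v,i}$ if and only if $\xi$ represents a fixed point of $X$ and $\gamma_\xi\Lambda'=z\Lambda'$. Its two images in $X^\Sigma$ then have the same $x$, the same $gU$ and the same $\gamma_\xi$. So one of them lies in a given copy if and only if the other does.

Take $\xi$ as in Proposition \ref{fixed}, with $\gamma_\xi=\alpha$. The condition on $\Lambda'$ becomes $\beta_v\Lambda'_v=\Lambda'_v$, that is, $\Lambda'_v=\bigoplus_w\Lambda'_w$. Since $\varpi_v$ is a uniformizer of each $E_w$, the quotient $\Lambda_w/\Lambda'_w$ is a vector space over the residue field of $w$. If $i_w$ is its dimension, then $i=\sum_wf_wi_w$. For given $(i_w)$, the choice of the $\Lambda'_w$ is the correspondence that defines $\prod_wT_{w,i_w}$.
\end{proof}

For an integer $q$ prime to $p$ and for $i\geq0$ we put
\[
e_q(i):=(-1)^iq^{i(i-1)/2}=\prod_{r=0}^{i-1}(-q^r)\in k .
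\]

\begin{lem}\label{congruence}
Let $v\notin S$. For all non-negative integers $(i_w)_{w\mid v}$ we have in $k$
\[
e_{q_v}\Big(\sum_wf_wi_w\Big)=\prod_we_{q_w}(i_w).
\]
\end{lem}
\begin{proof}
Write $q:=q_v$, and let $d$ be the order of $q$ in $\F_p^\times$. We claim that
\begin{equation}\label{good}
q^{f_w}=1\quad\text{and}\quad e_q(f_w)=-1\quad\text{in }k
\end{equation}
for every $w\mid v$, with the possible exception of a single place, which has $f_w=1$. The places $w$ correspond to some of the irreducible factors of $x^p-u_v$ over $\F_q$, and $f_w$ is the degree of the factor.

If $d=1$, then $\mu_p\subset\F_q$ and $f_w\in\{1,p\}$. Hence $e_q(f_w)=(-1)^{f_w}$, which equals $-1$ in $k$, also for $p=2$.

If $d>1$, then $u_v$ has exactly one $p$-th root in $\F_q$. So $x^p-u_v$ has one linear factor, and its other irreducible factors have degree $d$. In $k[X]$ we have
\[
\prod_{r=0}^{d-1}(1-q^rX)=1-X^d .
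\]
The leading coefficient gives $e_q(d)=-1$. This proves the claim.

If $w$ satisfies \eqref{good}, then the product formula for $e_q$ gives
\[
e_q(i+f_wi_w)=e_q(i)(-1)^{i_w}=e_q(i)\,e_{q_w}(i_w)\qquad\text{for all }i\ge0.
\]
We remove these places one at a time. What remains is either $e_q(0)=1$, or $e_q(i_w)=e_{q_w}(i_w)$ for the exceptional place.
\end{proof}

\begin{thm}\label{transfer}
Let $\alpha\in B^\times$ satisfy \eqref{hyp}. For each $j$ let $\rho_j$ be a representation of $G_{E_j}$ that is modular for $(C_j,S_j)$. Then
\[
\rho:=\bigoplus_j\Ind_{E_j}^F\rho_j
\]
is modular for $(B,S)$.
\end{thm}
\begin{proof}
Since $E$ is unramified outside $S$, so is $\rho$. Let $(t_{w,i})$ be the eigenvalues attached to the $\rho_j$, and let $U'_j$ be levels at which they occur. Choose $U$ by Lemma \ref{level}. By Lemma \ref{shrink} and the K\"unneth formula, there is an eigenclass with these eigenvalues on $\prod_jX(C_j,U_j)$.

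By Proposition \ref{brauer} the system
\[
t_{v,i}:=\sum_{\sum_wf_wi_w=i}\ \prod_{w\mid v}t_{w,i_w}
\]
occurs in $H^*(X^\Sigma)$. By Lemma \ref{smith}(2) it occurs in $H^r_\Sigma(X)$ for $r>\dim X$. By Lemma \ref{smith}(1) it therefore occurs in $H^*(X)$.

It remains to compare the polynomials. Write $\rho_w$ for $\rho_j$ when $w$ is a place of $E_j$. Lemma \ref{congruence} gives
\[
\sum_ie_{q_v}(i)\,t_{v,i}X^i=\prod_{w\mid v}\Big(\sum_ie_{q_w}(i)\,t_{w,i}X^{f_wi}\Big)
=\prod_{w\mid v}\det\big(1-\rho_w(\Frob_w)X^{f_w}\big).
\]
The last product is $\det(1-\rho(\Frob_v)X)$, by the usual formula for the Euler factor of an induced representation.
\end{proof}

\section{Proof of the Main Theorem and explicit results.}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion follows from the second, since $K$ embeds in $M_n(F)$. We prove the second for all base fields at once, by induction on the length $m$ of the tower. The case $m=0$ is Lemma \ref{gl1}.

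Let $m>0$. The group $G_F$ permutes the $n$ lines of $\Ind_K^F\chi$ as it permutes the cosets of $G_K$. An inertia group at $v\notin S$ acts trivially on $\rho$. Hence $K/F$ and $\chi$ are unramified outside $S$.

Write $K_1=F(\alpha)$ with $\alpha^p=a\in F^\times$, and view $\alpha$ in $B$ through $K\subset B$. For $v\notin S$ and a place $w\mid v$ of $K_1$ we have
\[
\operatorname{ord}_v(a)=\operatorname{ord}_w(a)=p\operatorname{ord}_w(\alpha).
\]
So \eqref{hyp} holds, with $E=K_1$.

The centralizer $C$ of $\alpha$ is central simple over $K_1$, has degree $[K:K_1]$ and contains $K$. Both $C$ and $\Ind_K^{K_1}\chi$ are unramified outside the set $S_1$ of places above $S$. By induction $\Ind_K^{K_1}\chi$ is modular for $(C,S_1)$. Theorem \ref{transfer} now shows that $\rho=\Ind_{K_1}^F\Ind_K^{K_1}\chi$ is modular for $(B,S)$.
\end{proof}

\subsection{Explicit results I; fields containing $\mu_p$.}

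\begin{proof}[Proof of Corollary \ref{corA}]
Let $S$ be the set of places that divide $p$ or ramify in $\rho$, and let $\zeta\in F$ be a primitive $p$-th root of unity. Apply Theorem \ref{transfer} to
\[
\alpha=\operatorname{diag}(1_{n_1},\zeta1_{n_2})\in M_{n_1+n_2}(F).
\]
Here $E=F\times F$ and $C=M_{n_1}(F)\times M_{n_2}(F)$. So modularity for the split algebras and the set $S$ is preserved by direct sums. We may therefore treat each irreducible constituent of $\rho$ separately, keeping the same $S$.

Let $\Gamma$ be the image of $\rho$. Passing to the prime-to-$p$ part of the given abelian subgroup, we obtain an abelian normal subgroup $A$ of order prime to $p$ and of $p$-power index. Let $W$ be an irreducible $k[\Gamma]$-module. Choose a character $\psi$ of $A$ that occurs in $W$, and let $\Gamma_\psi$ be its stabilizer. By Clifford's theorem $W$ is induced from an irreducible $\Gamma_\psi$-module $W_\psi$ on which $A$ acts by $\psi$.

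We have $\Gamma_\psi=A\rtimes P$ with $P$ a Sylow $p$-subgroup. The space $W_\psi^P$ is non-zero, and each line in it is stable under $\Gamma_\psi$. Hence $W_\psi$ is a character $\chi$, and $W=\Ind_K^F\chi$ for the fixed field $K$ of $\Gamma_\psi$.

Every subgroup of the $p$-group $\Gamma/A$ is subnormal, so $K/F$ is a tower of cyclic extensions of degree $p$. By Kummer theory it is $p$-radical, and Theorem \ref{main} applies.
\end{proof}

\subsection{Explicit results II; the prime $3$ and elliptic curves.}

\begin{proof}[Proof of Corollary \ref{corB}]
The representation $\Sym^2\tau$ is the twist by $\det\tau$ of the conjugation action on the matrices of trace zero. The quaternion group of order eight is normal in $GL_2(\F_3)$. Its six elements of order four lie on three lines, whose direct sum is the space of matrices of trace zero. The permutation of these lines gives a surjection $GL_2(\F_3)\to\mathfrak S_3$. Its composite with the sign is the determinant, because the determinant is the only character of order two of $GL_2(\F_3)$.

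Let $E=\prod_jE_j$ be the cubic \'etale $F$-algebra defined by the action of $G_F$ on the three lines. Then
\[
\Sym^2\tau=\bigoplus_j\Ind_{E_j}^F\chi_j
\]
for suitable characters $\chi_j$.

Since $\det\tau$ is cyclotomic, the homomorphism $G_F\to\mathfrak S_3=\F_3\rtimes\F_3^\times$ is given by a cocycle with values in $\mu_3$. By Kummer theory $E\cong F[x]/(x^3-a)$ for some $a\in F^\times$. Let $S$ consist of the places that divide $3$ or ramify in $\Sym^2\tau$. As in the proof of Theorem \ref{main}, both $E$ and the $\chi_j$ are unramified outside $S$, and $3\mid\operatorname{ord}_v(a)$ for $v\notin S$.

Take $B=\End_F(E)$, and let $\alpha$ be multiplication by $x$. Then $C=E$, and the result follows from Lemma \ref{gl1} and Theorem \ref{transfer}. For an elliptic curve the condition on the determinant is supplied by the Weil pairing.
\end{proof}

\subsection{Explicit results III; representations that are not self-dual.}

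\begin{proof}[Proof of Corollary \ref{corC}]
Choose $a\in F$ of valuation one at some finite place. Then $K:=F(a^{1/n})$ is $p$-radical of degree $n$. Fix an odd prime $r\ne p$. Let $\ell\neq p$ be one of the infinitely many primes that split completely in the Galois closure over $\Q$ of $K(\mu_r,(\cO_K^\times)^{1/r})$. Let $\lambda$ be a prime of $K$ above $\ell$, and $v$ the prime of $F$ below $\lambda$.

We have $r\mid\ell-1$, and all units of $K$ are $r$-th powers modulo $\lambda$. So a character $\psi:(\cO_K/\lambda)^\times\to k^\times$ of order $r$ is trivial on the units. It extends to a character $\chi$ of the ray class group modulo $\lambda$. By Theorem \ref{main} the representation $\rho:=\Ind_K^F\chi$ is modular.

The inertia group at $v$ acts on the $n$ lines of $\rho$ through the characters $\psi,1,\dots,1$. Since $G_F$ permutes the lines transitively, for each line the image of $\rho$ contains a diagonal matrix that is non-trivial on that line only. A non-zero invariant subspace therefore contains one of the lines, and hence all of them. So $\rho$ is irreducible.

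Suppose that $\rho^\vee\cong\rho\otimes\mu$. On the inertia group at $v$ we get an equality of multisets
\[
\{\psi^{-1},1,\dots,1\}=\{\psi\mu,\mu,\dots,\mu\}.
\]
As $n\geq3$, this forces $\mu=1$ on inertia, and then $\psi^2=1$. This is impossible because $r$ is odd.

Finally, every twist of $\rho$ is ramified at $v$. Letting $\ell$ vary, we obtain infinitely many representations up to twist.
\end{proof}

\section{Appendix.}

We prove here the facts from Smith theory used above. They are standard; for their use with Hecke operators see \cite{Ash,TV}.

Let $\Delta$ be a finite group acting smoothly on a manifold $X$ with $H^*(X)$ finite dimensional. Suppose we are given a family of correspondences $\pi_1,\pi_2:Z\to X$, where $\Delta$ acts on each $Z$ and both maps are equivariant finite coverings. Let $\cH$ be the free associative $k$-algebra on this family.

Pull-back and transfer are defined on singular cochains, because a singular simplex lifts to a covering. So the operators $T_Z:=\pi_{1*}\pi_2^*$ make the cochain complex $C^*(X)$ a complex of $\cH\otimes k[\Delta]$-modules. The equivariant cohomology $H^*_\Delta(X)$ is the hypercohomology of $\Delta$ in $C^*(X)$, and is thus an $\cH$-module.

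\begin{lem}\label{smith}
\begin{enumerate}
\item Every simple $\cH$-subquotient of $H^r_\Delta(X)$ is a subquotient of $H^*(X)$.
\item Let $\Delta$ have order $p$, and let $\cH$ act on $H^*(X^\Delta)$ through the correspondences $Z^\Delta$. Then for $r>\dim X$ there is an isomorphism of $\cH$-modules
\[
H^r_\Delta(X)\cong H^*(X^\Delta).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) The spectral sequence $H^i(\Delta,H^j(X))\Rightarrow H^{i+j}_\Delta(X)$ is one of $\cH$-modules. Each of its terms is a subquotient of a finite direct sum of copies of $H^j(X)$.

(2) By the equivariant triangulation theorem \cite{Il}, the space $X$ is obtained from $X^\Delta$ by attaching free $\Delta$-cells of dimension at most $\dim X$. Hence $H^r_\Delta(X,X^\Delta)=0$ for $r>\dim X$. In this range the restriction
\[
\operatorname{res}:H^r_\Delta(X)\to H^r_\Delta(X^\Delta)
\]
is therefore bijective. This is the localization theorem of Borel and Quillen.

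We check that it is $\cH$-linear. Over a small connected open subset of $X^\Delta$, the group $\Delta$ permutes the sheets of $\pi_1$. So $\pi_1^{-1}(X^\Delta)$ is the disjoint union of two finite coverings of $X^\Delta$, namely $Z^\Delta$ and a manifold $W$ on which $\Delta$ acts freely. Transfer commutes with restriction to a subspace of the base. Hence
\[
\operatorname{res}\circ\, T_Z-T_{Z^\Delta}\circ\operatorname{res}
\]
factors through $H^r_\Delta(W)=H^r(W/\Delta)$. This group is zero for $r>\dim X$.

Finally, $\Delta$ acts trivially on $X^\Delta$ and on each $Z^\Delta$. The K\"unneth formula gives an isomorphism of $\cH$-modules
\[
H^r_\Delta(X^\Delta)=\bigoplus_{j\le\dim X}H^{r-j}(\Delta,k)\otimes H^j(X^\Delta),
\]
and each $H^{r-j}(\Delta,k)$ is one dimensional.
\end{proof}

\end{document}
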